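\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\title{The isometry theorem without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Uu}{\mathbb{U}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Ww}{\mathbb{W}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ii}{\mathbb{I}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Aa}{\mathsf{A}}
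\newcommand{\Bb}{\mathsf{B}}
\newcommand{\dgm}{\mathsf{dgm}}
\newcommand{\intt}{\mathsf{int}}
\newcommand{\di}{\mathrm{d_i}}
\newcommand{\db}{\mathrm{d_b}}
\newcommand{\mult}{\mathrm{m}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\img}{im}

\begin{document}

\begin{abstract}
We extend the isometry theorem to arbitrary persistence modules over the real line. Every module has a persistence diagram, with cardinal multiplicities, which is unique up to bottleneck distance zero and is stable. The interleaving distance exceeds the bottleneck distance by at most the sum of the `defects' of the two modules, and this bound is attained. The defect vanishes for q-tame modules, for direct sums of interval modules, and for all modules that are zero far enough to the left. The modules of defect zero form the largest class to which the isometry theorem for direct sums of intervals can be extended.
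\end{abstract}

\maketitle

%------------------------------------------------------------------
\section*{Introduction}

The isometry theorem of Chazal, de Silva, Glisse and Oudot \cite[Theorem~4.11]{CSGO} says that the interleaving distance~$\di$ between two persistence modules equals the bottleneck distance~$\db$ between their diagrams. It assumes that the modules are q-tame, meaning that the structure maps $V_s\to V_t$ have finite rank for $s<t$. In this paper we drop that assumption and determine what remains true.

Our main result, Theorem~\ref{thm:main}, is that any two persistence modules over~$\Rr$ satisfy
\[
\db(\dgm(\Uu),\dgm(\Vv)) \;\leq\; \di(\Uu,\Vv) \;\leq\; \db(\dgm(\Uu),\dgm(\Vv))+\df(\Uu)+\df(\Vv).
\]
The ingredients and consequences are as follows.

\begin{itemize}
\item
Every module has a diagram $\dgm(\Vv)$, defined on the whole open half-plane and its edges at infinity. It agrees with the usual diagram when the module is q-tame or is a direct sum of intervals.

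\item
The defect $\df(\Vv)\in[0,\infty]$ is defined by linear algebra, and measures a pathology at $t=-\infty$. It turns out to be exactly twice the distance from $\Vv$ to the class of direct sums of intervals.

\item
The defect vanishes in the cases where the isometry theorem was known. It also vanishes whenever $V_t=0$ for $t\ll0$, with no condition on dimensions or ranks. So the isometry theorem holds for the sublevelset homology of any function that is bounded below, and for the Vietoris--Rips homology of any metric space.

\item
The result is sharp in two senses. The upper bound is attained for all prescribed positive values of its three terms. And no choice of diagram for a module of positive defect can make the isometry theorem hold between it and all direct sums of intervals.
\end{itemize}

\bigskip{\bf Overview.}
Section~\ref{sec:modules} defines the defect and proves a decomposition theorem for modules over the integers. Section~\ref{sec:diagrams} constructs the diagram from a cardinal-valued measure. Section~\ref{sec:interleaving} relates both notions to interleavings. The step that removes finiteness from the stability argument appears there: two interleaved modules, sampled on staggered lattices, are restrictions of a single module. Section~\ref{sec:isometry} proves the main theorem, and section~\ref{sec:examples} gives applications and the sharpness example.

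\bigskip{\bf Related Work.}
Stability is due to Cohen-Steiner, Edelsbrunner and Harer~\cite{CEH}. Its algebraic form is due to Chazal, Cohen-Steiner, Glisse, Guibas and Oudot~\cite{CCGGO}, from whom we take the interpolation lemma and the idea of building a diagram from finer and finer discretisations. For the converse inequality see \cite{Lesnick,BS,CSGO}, and for other proofs of stability see \cite{BL,Bjerkevik,Moy}.

Three earlier results come closest to ours.
\begin{itemize}
\item
A stability theorem for non-tame modules is proved in \cite[\S4.8]{CSGO}. It compares diagrams only where the persistence measures are finite, and that region can be empty.
\item
An early arXiv version of Bjerkevik's paper~\cite{Bjerkevik} proves the isometry theorem for all direct sums of intervals, without restriction on dimension. His matchings also respect open and closed endpoints, which we ignore.
\item
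Chazal, Crawley-Boevey and de Silva~\cite{CCS} show that a q-tame module is a direct sum of intervals up to ephemeral modules. It is therefore at distance zero from such a sum; see also~\cite{BV}. Corollary~\ref{cor:class} characterises all modules with the latter property.
\end{itemize}
Recent treatments \cite{BGS,Moy} continue to work with q-tame modules. We know of no earlier diagram or stability theorem that covers all modules.

Our algebra is adapted from the theory of abelian $p$-groups, with birth time in the role of height. Lemmas \ref{lem:basis} and~\ref{lem:socle} are a graded form of Kulikov's criterion for direct sums of cyclic groups, and Proposition~\ref{prop:countable} corresponds to Pr\"ufer's theorem on countable groups \cite[\S17]{Fuchs}. The conclusion of Theorem~\ref{thm:lattice} has the form of Nunke's description of $p^{\omega+n}$-projective groups~\cite{Nunke}. That theorem contains the decomposition of modules over the natural numbers, due to Webb~\cite{Webb}.

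%------------------------------------------------------------------
\section*{Multisets}

A multiset $\Aa$ is a family of points indexed by a set of labels, and $\card(\Aa|_G)$ is the cardinality of the set of labels whose points lie in~$G$. Unlike~\cite{CSGO}, we distinguish between infinite cardinals. We assume the axiom of choice. Thus a nonempty set of cardinals has a least element, and a finite sum of cardinals with an infinite term equals its largest term.

Our multisets lie in
\[
\Hh=\{(p,q)\mid -\infty\leq p<q\leq+\infty\},
\]
which carries the $\ell^\infty$-distance and the resulting topology. Equal infinite coordinates are at distance zero. So $\Hh$ consists of four open and closed strata at infinite distance from each other: the finite part, the lines $\{-\infty\}\times\Rr$ and $\Rr\times\{+\infty\}$, and the point $(-\infty,+\infty)$. Interiors are taken within a stratum. The distance from $(p,q)$ to the diagonal is $(q-p)/2$.

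A {\bf $\delta$-matching} between $\Aa$ and $\Bb$ is a partial bijection of labels such that matched points are within~$\delta$ of each other and unmatched points are within~$\delta$ of the diagonal. The {\bf bottleneck distance} $\db(\Aa,\Bb)$ is the infimum of the $\delta$ for which one exists. Composing a $\delta$-matching with a $\delta'$-matching gives a $(\delta+\delta')$-matching, so $\db$ satisfies the triangle inequality.

%------------------------------------------------------------------
\section{Modules and Their Defects}
\label{sec:modules}

Fix a field~$\kk$. A persistence module $\Vv$ consists of $\kk$-vector spaces $V_t$ and functorial maps $v_s^t:V_s\to V_t$ for $s\leq t$. The index set is~$\Rr$ unless we say otherwise. We also use {\bf lattices} $\theta+h\Zz$, where $h>0$ is the spacing. The interval module $\Ii^J$ equals $\kk$ over the interval~$J$, with identity maps, and is zero elsewhere. A module is {\bf decomposable} if it is a direct sum of interval modules.

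\subsection{The birth filtration}

We extend every module, over $\Rr$ or over a lattice, by setting
\[
V_{-\infty}=\varprojlim V_t,\qquad V_{+\infty}=\varinjlim V_t .
\]
These spaces are unchanged when $\Vv$ is restricted to a lattice. For $s<+\infty$ and $t>-\infty$ put
\[
F^sV_t=\img(v_s^t)\quad\text{if $s\leq t$},\qquad F^sV_t=V_t\quad\text{if $s>t$}.
\]
For fixed $s$ these spaces form a submodule $F^s\Vv$, which increases with~$s$. The structure maps of $F^{-\infty}\Vv$ are surjective. We have $F^{-\infty}V_t\subseteq\bigcap_{s>-\infty}F^sV_t$, and the inclusion can be strict.

\begin{example}
\label{ex:sum}
Let $\Vv=\bigoplus_\ell\Ii^{J_\ell}$. Then $V_t$ has a basis indexed by the intervals containing~$t$, and $V_{+\infty}$ has a basis indexed by the intervals that are unbounded above. For finite $s\leq t$, the subspace $F^sV_t$ is spanned by the basis vectors whose intervals contain~$s$. The intersection of these subspaces is spanned by the basis vectors whose intervals are unbounded below. Each such vector comes from $V_{-\infty}$, so the intersection equals $F^{-\infty}V_t$.
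\end{example}

\subsection{The defect}

\begin{definition}
\label{def:split}
Let $\epsilon\geq0$. A module $\Vv$ is {\bf $\epsilon$-split} if for every index $t$, including $t=+\infty$, the space $V_t$ is the union of subspaces $P_1\subseteq P_2\subseteq\cdots$ with the following property: for each $n$ there is a finite $s$ such that
\[
v_t^{t+\epsilon}(P_n\cap F^sV_t)\subseteq F^{-\infty}V_{t+\epsilon}.
\]
Here $+\infty+\epsilon=+\infty$, and over a lattice $\epsilon$ must be a multiple of the spacing. The {\bf defect} of a module over~$\Rr$ is
\[
\df(\Vv)=\inf\{\epsilon\mid\text{$\Vv$ is $\epsilon$-split}\},
\]
with $\inf\emptyset=\infty$.
\end{definition}

The condition persists if we decrease $s$ or increase~$\epsilon$. A direct sum of two $\epsilon$-split modules is $\epsilon$-split.

We call $\Vv$ {\bf Mittag-Leffler} if, for each real~$t$, the subspace $F^sV_t$ is independent of~$s$ for finite $s\ll0$. A q-tame module is Mittag-Leffler, since $F^sV_t$ is finite-dimensional for $s<t$. So is a module that is zero for $t\ll0$, or more generally one whose structure maps are surjective in that range.

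\begin{proposition}
\label{prop:zero}
Decomposable modules and Mittag-Leffler modules are $0$-split. In the Mittag-Leffler case, for each $t\in\Rr\cup\{+\infty\}$ we have $F^sV_t=F^{-\infty}V_t$ when $s\ll0$.
\end{proposition}

\begin{proof}
For a decomposable module, use the basis of Example~\ref{ex:sum}. Let $P_n$ be spanned by the vectors whose intervals are unbounded below or are contained in $(-n,+\infty)$.

Now let $\Vv$ be Mittag-Leffler, and for real $t$ let $I_t$ be the eventual value of $F^sV_t$. Then $v_t^u(I_t)=I_u$ for $t\leq u$. A vector in $I_t$ can therefore be lifted successively to $I_{t-1},I_{t-2},\dots$, so $I_t=F^{-\infty}V_t$. The assertion for $t=+\infty$ follows by applying $v_0^{+\infty}$ to the assertion for $t=0$. We may now take $P_n=V_t$.
\end{proof}

When the ranks are countable, the defect has a simpler description.

\begin{proposition}
\label{prop:countable}
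Suppose $v_s^t$ has countable rank for all real $s<t$, and put $I_t=\bigcap_{s\in\Rr}F^sV_t$. Then $\df(\Vv)$ is the infimum of those $\epsilon$ for which
\[
v_t^{t+\epsilon}(I_t)\subseteq F^{-\infty}V_{t+\epsilon}\quad\text{for all $t\in\Rr\cup\{+\infty\}$}.
\]
\end{proposition}

\begin{proof}
An $\epsilon$-split module satisfies this condition, because a vector of $I_t$ lies in some $P_n$ and in every $F^sV_t$.

Conversely, assume the condition and let $\eta>0$. The image of $v_t^{t+\eta}$ has countable dimension. This includes the case $t=+\infty$, since $V_{+\infty}$ is the union of the images of the maps $v_n^{+\infty}=v_{n+1}^{+\infty}v_n^{n+1}$. Exhaust that image by finite-dimensional subspaces $Q_1\subseteq Q_2\subseteq\cdots$, and let $P_n\subseteq V_t$ be the preimage of~$Q_n$. For $s\ll0$ we have $Q_n\cap F^sV_{t+\eta}\subseteq I_{t+\eta}$. Hence $\Vv$ is $(\eta+\epsilon)$-split.
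\end{proof}

\subsection{Decomposition over a lattice}

\begin{theorem}
\label{thm:lattice}
Let $\Ww$ be an $\epsilon$-split module over a lattice. Then there is a submodule $\Nn$ such that $w_t^{t+\epsilon}(N_t)=0$ for all $t$ and $\Ww/\Nn$ is decomposable.
\end{theorem}

We may take the lattice to be~$\Zz$. The proof uses two lemmas, which follow Kulikov's argument.

Consider a vector space $X$ with subspaces
\[
X^{-\infty}\subseteq\cdots\subseteq X^{s-1}\subseteq X^s\subseteq\cdots\qquad(s\in\Zz)
\]
whose union is~$X$. Call this filtration {\bf admissible} if $X$ is the union of subspaces $P_1\subseteq P_2\subseteq\cdots$, each of which satisfies $P_n\cap X^s\subseteq X^{-\infty}$ for some $s\in\Zz$.

\begin{lemma}
\label{lem:basis}
If the filtration is admissible, then $X$ has a basis $\bigsqcup_{s\in\Zz\cup\{-\infty\}}E_s$ such that each $X^s$ is spanned by $\bigsqcup_{r\leq s}E_r$.
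\end{lemma}

\begin{proof}
Let $E_{-\infty}$ be a basis of $X^{-\infty}$. For $s\in\Zz$, the images of the spaces $P_n\cap X^s$ in $X^s/X^{s-1}$ increase with $n$ and exhaust the quotient. Build a basis of the quotient by extending from each image to the next, and lift the vectors added at stage $n$ to $P_n\cap X^s$. Let $E_s$ be the set of lifts.

The chosen vectors are independent, as one sees by considering the largest $s$ that occurs in a relation. Given $x\in X^s$, choose $n$ with $x\in P_n$. Subtracting a combination of vectors in $E_s\cap P_n$ moves $x$ into $P_n\cap X^{s-1}$. After finitely many such steps we reach $X^{-\infty}$.
\end{proof}

\begin{lemma}
\label{lem:socle}
Let $\Ww$ be a module over~$\Zz$. Put $K_t=\ker(w_t^{t+1})$ for $t\in\Zz$, and $K_{+\infty}=W_{+\infty}$. If for every $t$ the filtration $(K_t\cap F^sW_t)_s$ of $K_t$ is admissible, then $\Ww$ is decomposable.
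\end{lemma}

\begin{proof}
Choose a basis of each $K_t$ as in Lemma~\ref{lem:basis}. A basis vector of $K_t$ in $E_s$ has $s\leq t$ and is the image of a vector in~$W_s$. That vector defines a homomorphism $\Ii^J\to\Ww$, where $J=\{r\in\Zz\mid s\leq r\leq t\}$. Summing over all basis vectors gives $\Theta:\Mm\to\Ww$ with $\Mm$ decomposable. By construction:
\begin{enumerate}
\item $\Theta$ is injective on $M_{+\infty}$ and on each $\ker(M_t\to M_{t+1})$;
\item for finite $r\leq t\leq+\infty$, every vector of $K_t\cap F^rW_t$ lies in $w_r^t\Theta(M_r)$.
\end{enumerate}

A nonzero $x\in M_r$ either survives to $M_{+\infty}$ or has a last nonzero image, which lies in some $\ker(M_t\to M_{t+1})$. In both cases $\Theta x\neq0$ by~(1).

Let $x\in W_r$. By (2) with $t=+\infty$, we can subtract an element of $\Theta(M_r)$ to arrange that $w_r^{+\infty}x=0$. Then $w_r^{t+1}x=0$ for some finite $t\geq r$, so $w_r^tx\in K_t\cap F^rW_t$. By (2), a further subtraction gives $w_r^tx=0$. Repeating, we reach $w_r^rx=0$. Thus $\Theta$ is also surjective.
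\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Write $\mathbb{D}=F^{-\infty}\Ww$. For each $t\in\Zz$, take subspaces $P_{n,t}\subseteq W_t$ as in Definition~\ref{def:split}. By prefixing zero subspaces and repeating terms, we may assume that $s=-n$ works for $P_{n,t}$. We may also assume $D_t\subseteq P_{n,t}$, since $(P+D_t)\cap F^sW_t=(P\cap F^sW_t)+D_t$ for any subspace~$P$.

{\bf\small Step 1: the submodule.} Define
\[
Q_{n,t}=\{x\in W_t\mid w_t^ux\in P_{n,u}\text{ for all integers $u\geq t$}\}.
\]
These spaces form submodules $\Qq_1\subseteq\Qq_2\subseteq\cdots$, all containing~$\mathbb{D}$. A vector that maps to zero in $W_{+\infty}$ has only finitely many nonzero images, so it lies in some~$\Qq_n$. Put
\[
\Nn'=\sum_{n\geq1}(\Qq_n\cap F^{-n}\Ww),\qquad N_t=N'_t\cap\ker(w_t^{t+\epsilon}).
\]
Then $\mathbb{D}\subseteq\Nn'$ and $w_t^{t+\epsilon}(N'_t)\subseteq D_{t+\epsilon}$. Since $D_t\to D_{t+\epsilon}$ is surjective, $\Nn'=\Nn+\mathbb{D}$.

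{\bf\small Step 2.} We claim that
\begin{equation}
\label{eq:modular}
\Qq_n\cap(F^{-n}\Ww+\Nn')\subseteq\Nn'.
\end{equation}
Suppose $x\in\Qq_n$ equals $y+\sum_iz_i$, with $y\in F^{-n}\Ww$ and $z_i\in\Qq_i\cap F^{-i}\Ww$. In the identity
\[
x-\sum_{i<n}z_i=y+\sum_{i\geq n}z_i
\]
the left side lies in $\Qq_n$ and the right side in $F^{-n}\Ww$. Both therefore lie in $\Nn'$, and so does~$x$.

{\bf\small Step 3: the quotient.} Let $\overline\Ww=\Ww/\Nn$. For finite $s$, the submodule $F^s\overline\Ww$ is the image of $F^s\Ww$. Also $F^{-\infty}\overline\Ww$ contains the image of $\mathbb{D}$, which is $\Nn'/\Nn$.

A vector of $\ker(\overline W_t\to\overline W_{t+1})$ lifts to a vector killed by $w_t^{t+1+\epsilon}$, so it lies in the image of some~$\Qq_n$. By \eqref{eq:modular}, the image of $\Qq_n$ meets $F^{-n}\overline\Ww$ inside $F^{-\infty}\overline\Ww$. So the filtration of this kernel is admissible.

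Finally, $\overline W_{+\infty}=W_{+\infty}$. The subspaces $F^s$ for finite $s$ are the same on both sides, and $F^{-\infty}\overline W_{+\infty}\supseteq F^{-\infty}W_{+\infty}$. Admissibility at $+\infty$ thus follows from Definition~\ref{def:split}. Now apply Lemma~\ref{lem:socle}.
\end{proof}

%------------------------------------------------------------------
\section{Measures and Diagrams}
\label{sec:diagrams}

\subsection{A cardinal-valued measure}

A {\bf box} is a set of one of the four forms below, where $a<b\leq c<d$ are real. Its measure is the cardinal
\begin{align*}
\mu_\Vv([a,b]\times[c,d])&=\dim\frac{F^bV_c\cap\ker v_c^d}{F^aV_c\cap\ker v_c^d},
&
\mu_\Vv(\{-\infty\}\times[c,d])&=\dim(F^{-\infty}V_c\cap\ker v_c^d),
\\
\mu_\Vv([a,b]\times\{+\infty\})&=\dim\frac{F^bV_{+\infty}}{F^aV_{+\infty}},
&
\mu_\Vv(\{(-\infty,+\infty)\})&=\dim F^{-\infty}V_{+\infty}.
\end{align*}
The first formula is the persistence measure of~\cite{CSGO}. For a module over a lattice, we allow only boxes whose finite endpoints belong to the lattice.

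\begin{lemma}
\label{lem:additive}
The measure is additive when a box is subdivided by a finite grid. If $R\subseteq R'$ are boxes then $\mu_\Vv(R)\leq\mu_\Vv(R')$.
\end{lemma}

\begin{proof}
Restrict $\Vv$ to a finite set containing $\pm\infty$ and all the endpoints involved. A module over a finite totally ordered set is decomposable, whatever its dimensions \cite[Theorem~1.4]{CSGO}. By the formulas above, the measure of $[a,b]\times[c,d]$ counts the summands whose first index is in $(a,b]$ and whose last index is in $[c,d)$. For a side $\{-\infty\}$ the condition is instead that the first index is $-\infty$, and for a side $\{+\infty\}$ that the last index is $+\infty$. Both assertions follow.
\end{proof}

\begin{definition}
The {\bf local multiplicities} of a module $\Vv$ and of a multiset $\Aa$ at $\alpha\in\Hh$ are
\begin{align*}
\mult_\Vv(\alpha)&=\min\{\mu_\Vv(R)\mid\text{$R$ is a box with $\alpha\in R^\circ$}\},\\
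\mult_\Aa(\alpha)&=\min\{\card(\Aa|_G)\mid\text{$G$ is a neighbourhood of $\alpha$}\}.
\end{align*}
We say that $\Aa$ is a {\bf diagram} of $\Vv$ if $\mult_\Aa=\mult_\Vv$.
\end{definition}

One cannot simply place $\mult_\Vv(\alpha)$ points at each~$\alpha$. For the sum of all bounded open intervals with rational endpoints, this would put $\aleph_0$ points at every finite~$\alpha$, although there are only countably many summands.

We will use the following test. Suppose that
\begin{equation}
\label{eq:sandwich}
\card(\Aa|_{R^\circ})\leq\mu_\Vv(R)\leq\card(\Aa|_R)
\end{equation}
for a family of boxes that includes arbitrarily small neighbourhoods of each point of~$\Hh$. Then $\Aa$ is a diagram of~$\Vv$. Indeed, by monotonicity both minima can be computed on such neighbourhoods.

For $\Vv=\bigoplus_\ell\Ii^{J_\ell}$, let $\intt(\Vv)$ be the multiset of points $(\inf J_\ell,\sup J_\ell)$, omitting those on the diagonal.

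\begin{proposition}
\label{prop:agree}
If $\Vv$ is decomposable, then $\intt(\Vv)$ is a diagram of~$\Vv$. If $\Vv$ is q-tame, then the undecorated diagram of~\cite{CSGO} is a diagram of~$\Vv$.
\end{proposition}

\begin{proof}
In the decomposable case, Example~\ref{ex:sum} shows that $\mu_\Vv([a,b]\times[c,d])$ counts the intervals that contain $b,c$ but not $a,d$. For a side $\{-\infty\}$, the conditions on $a,b$ are replaced by unboundedness below, and similarly for $\{+\infty\}$. Thus \eqref{eq:sandwich} holds for every box that misses the diagonal.

For q-tame $\Vv$, the diagram of \cite[\S\S2.4--2.8]{CSGO} is locally finite. Its multiplicity at $\alpha$ is the least measure of a rectangle that is a neighbourhood of $\alpha$ in the compactified plane. For finite $\alpha$ this is $\mult_\Vv(\alpha)$. The rectangles $[-\infty,b]\times[c,d]$, $[a,b]\times[c,+\infty]$ and $[-\infty,b]\times[c,+\infty]$ are there given the measures
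\[
\dim(F^bV_c\cap\ker v_c^d),\qquad\dim(F^bV_c/F^aV_c),\qquad\dim F^bV_c .
\]
By Proposition~\ref{prop:zero}, $F^bV_c=F^{-\infty}V_c$ for $b\ll0$. For fixed $b$, the finite-dimensional space $F^bV_c$ maps isomorphically onto $F^bV_{+\infty}$ when $c\gg0$. So as the three rectangles shrink towards infinity, their measures decrease to those of our three boxes at infinity. (For the third, first choose $b<0$ with $F^bV_0=F^{-\infty}V_0$, and then choose~$c$.)
\end{proof}

\begin{remark}
Beyond the q-tame case, our convention at infinity differs from that of~\cite{CSGO}, and some change is needed. The module $\bigoplus_{n\geq1}\Ii^{[-n,0)}$ and its sum with $\Ii^{(-\infty,0)}$ have the same measure on every rectangle in the sense of that paper, but they are not interleaved.
\end{remark}

\subsection{Lattice approximations}

Let $\Lambda$ be a lattice of spacing~$h$. A {\bf $\Lambda$-cell} is a box whose finite sides have the form $[x,x+h]$ with $x\in\Lambda$. Its centre is found by taking the midpoint of each finite side. Let $\Aa(\Vv,\Lambda)$ be the multiset with $\mu_\Vv(C)$ points at the centre of each cell~$C$. It depends only on the restriction of $\Vv$ to~$\Lambda$.

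Suppose $\Lambda'\subset\Lambda$ has spacing~$2h$, and $\alpha$ is the centre of a $\Lambda$-cell. Define $\pi(\alpha)$ by moving each finite coordinate of $\alpha$ to the midpoint of the interval between consecutive points of $\Lambda'$ that contains it. Each finite coordinate moves by~$h/2$.

\begin{lemma}
\label{lem:coarsen}
Up to relabelling, $\Aa(\Vv,\Lambda')$ is obtained from $\Aa(\Vv,\Lambda)$ by applying $\pi$ and discarding the points that land on the diagonal.
\end{lemma}

\begin{proof}
Either $\pi(\alpha)$ is on the diagonal or it is the centre of a $\Lambda'$-cell. Each $\Lambda'$-cell is tiled by the $\Lambda$-cells whose centres map to its centre. Apply Lemma~\ref{lem:additive}.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}
\label{thm:diagram}
Every module $\Vv$ has a diagram, and any two diagrams of $\Vv$ are at bottleneck distance zero. If $\dgm(\Vv)$ denotes any one of them, then
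\begin{equation}
\label{eq:snap}
\db(\dgm(\Vv),\Aa(\Vv,\Lambda))\leq h/2
\end{equation}
for every lattice $\Lambda$ of spacing~$h$.
\end{theorem}

From now on $\dgm(\Vv)$ has this meaning. Bottleneck distances do not depend on the choice.

\begin{proof}
It is enough to construct, for each $\Lambda$, some diagram satisfying \eqref{eq:snap}, and then to prove uniqueness.

{\bf\small Part 1: existence.} Write $\Lambda=\theta+h\Zz$ and $\Lambda_n=\theta+2^{-n}h\Zz$. Let $L_n$ be the set of labels of $\Aa(\Vv,\Lambda_n)$, and let $C_n(\ell)$ be the cell of $\ell\in L_n$. By Lemma~\ref{lem:coarsen} we can choose the labels recursively so that:
\begin{itemize}
\item $L_n$ is the set of $\ell\in L_{n+1}$ for which $C_{n+1}(\ell)$ is contained in a $\Lambda_n$-cell;
\item for $\ell\in L_n$, that cell is $C_n(\ell)$.
\end{itemize}
For each $\ell\in\bigcup_nL_n$, the cells $C_n(\ell)$ shrink to a point $\alpha(\ell)$. Let $\Aa$ be the multiset of these points, omitting those on the diagonal.

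If $\ell\in L_0$, then $\alpha(\ell)$ is within $h/2$ of the centre of $C_0(\ell)$. If $\ell\in L_{n+1}\setminus L_n$, then $C_{n+1}(\ell)\subseteq J\times J$ for an interval $J$ of length $2^{-n}h$, so $\alpha(\ell)$ is within $h/2$ of the diagonal. The common labels therefore give an $(h/2)$-matching between $\Aa$ and $\Aa(\Vv,\Lambda)$.

Let $R$ be a box that misses the diagonal and has its finite endpoints in~$\Lambda_n$. By additivity, the set
\[
L_R=\{\ell\in L_n\mid C_n(\ell)\subseteq R\}
\]
has cardinality $\mu_\Vv(R)$. Each $\ell\in L_R$ has $\alpha(\ell)\in R$. Conversely, suppose $\alpha(\ell)\in R^\circ$, and take $j\geq n$ with $\ell\in L_j$. The cell $C_j(\ell)$ meets $R^\circ$, so it lies in~$R$. If $j>n$, it lies in a $\Lambda_{j-1}$-cell contained in~$R$. Descending in this way, we find $\ell\in L_R$. This proves \eqref{eq:sandwich}, so $\Aa$ is a diagram.

{\bf\small Part 2: uniqueness.} Suppose $\mult_\Aa=\mult_\Bb=\mult$, and let $\eta>0$. We construct a $4\eta$-matching.

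Let $S$ be the set where $\mult$ is infinite, and let $G\subseteq\Hh$ be the set of points at distance less than $\eta$ from~$S$. At a point $\alpha\notin S$, both $\Aa$ and $\Bb$ have multiplicity exactly $\mult(\alpha)$. So we can match the two multisets identically outside~$G$. Let $\Aa_0$ and $\Bb_0$ consist of the points of $\Aa|_G$ and $\Bb|_G$ that are further than $\eta$ from the diagonal.

Tile the plane by half-open squares of side~$\eta$ and the two lines at infinity by half-open intervals of length~$\eta$. Regard $(-\infty,+\infty)$ as one more tile. Let $Q$ be a tile that meets $\Aa_0$. We claim that there is $\beta\in S$, within $2\eta$ of every point of~$Q$, such that
\[
\card(\Aa|_Q)\leq\mult(\beta).
\]
If $\card(\Aa|_Q)$ is finite, take any $\beta\in S$ within $\eta$ of a point of $\Aa_0$ in~$Q$. Otherwise, note that the closure $\overline Q$ is a compact subset of~$\Hh$. It is covered by finitely many neighbourhoods $G_i$ of points $\alpha_i\in\overline Q$, with $\card(\Aa|_{G_i})=\mult(\alpha_i)$. Take $\beta$ to be an $\alpha_i$ for which $\mult(\alpha_i)$ is largest.

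The open $\eta$-ball about $\beta$ in $\Hh$ lies in~$G$, contains at least $\mult(\beta)$ points of~$\Bb$, and meets finitely many tiles. Since $\mult(\beta)$ is infinite, one of those tiles, $Q'$, satisfies $\card(\Bb|_{Q'\cap G})\geq\mult(\beta)$. Every point of $Q'$ is within $4\eta$ of every point of~$Q$, so each $Q'$ is chosen by only finitely many~$Q$. An infinite set can be divided into any finite number of parts of its own cardinality. We thus obtain an injection $\Aa_0\to\Bb|_G$ that moves points by at most $4\eta$. By symmetry there is such an injection $\Bb_0\to\Aa|_G$.

We combine these by the Cantor--Bernstein argument. The two injections form a directed bipartite graph on the labels of $\Aa|_G$ and $\Bb|_G$, with in-degrees and out-degrees at most one. Its components are even cycles and finite or infinite paths. In each component select alternate edges, beginning with the first edge if there is one. The selected edges form a matching that covers every vertex with an outgoing edge, that is, all of $\Aa_0$ and $\Bb_0$. The remaining points are within $\eta$ of the diagonal.
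\end{proof}

%------------------------------------------------------------------
\section{Interleavings}
\label{sec:interleaving}

A {\bf $\delta$-interleaving} between $\Uu$ and $\Vv$ consists of maps $\phi_t:U_t\to V_{t+\delta}$ and $\psi_t:V_t\to U_{t+\delta}$, natural in~$t$, with $\psi_{t+\delta}\phi_t=u_t^{t+2\delta}$ and $\phi_{t+\delta}\psi_t=v_t^{t+2\delta}$. Modules that are $\delta$-interleaved are $\delta'$-interleaved for all $\delta'\geq\delta$. The infimum of these $\delta$ is the {\bf interleaving distance} $\di(\Uu,\Vv)$, which satisfies the triangle inequality.

We quote two results, neither of which assumes tameness.

\begin{lemma}[Interpolation; {\cite{CCGGO}, \cite[Lemma~3.4]{CSGO}}]
\label{lem:interpolation}
If $\Uu,\Vv$ are $\delta$-interleaved, there are modules $\Uu_x$ for $0\leq x\leq\delta$ such that $\Uu_0=\Uu$, $\Uu_\delta=\Vv$, and $\Uu_x,\Uu_y$ are $|x-y|$-interleaved for all $x,y$.
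\end{lemma}

\begin{lemma}[{\cite[Theorem~4.9]{CSGO}}]
\label{lem:sums}
If $\Uu,\Vv$ are decomposable, then $\di(\Uu,\Vv)\leq\db(\intt(\Uu),\intt(\Vv))$.
\end{lemma}

The second result is proved by interleaving each matched pair of summands, interleaving each unmatched summand with zero, and taking the direct sum. It therefore applies to our matchings of arbitrary cardinality.

\subsection{Staggered lattices}

\begin{lemma}
\label{lem:stagger}
Let $\Uu,\Vv$ be $h$-interleaved, where $h>0$, and let $\Lambda$ be a lattice of spacing~$2h$. Then there is an $h$-matching between $\Aa(\Uu,\Lambda)$ and $\Aa(\Vv,\Lambda+h)$.
\end{lemma}

\begin{proof}
Fix $t\in\Lambda$. The sequence
\[
\cdots\longrightarrow U_t\stackrel{\phi}{\longrightarrow}V_{t+h}\stackrel{\psi}{\longrightarrow}U_{t+2h}\stackrel{\phi}{\longrightarrow}V_{t+3h}\longrightarrow\cdots
\]
is a module $\Ww$ over the lattice $\Gamma=\Lambda\cup(\Lambda+h)$. It agrees with $\Uu$ on $\Lambda$ and with $\Vv$ on $\Lambda+h$.

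Apply Lemma~\ref{lem:coarsen} to both sublattices. Each point $\alpha$ of $\Aa(\Ww,\Gamma)$ yields two points $\pi(\alpha)$ and $\pi'(\alpha)$. Both are within $h/2$ of $\alpha$, hence within $h$ of each other. The points $\pi(\alpha)$ off the diagonal make up $\Aa(\Uu,\Lambda)$, and the points $\pi'(\alpha)$ off the diagonal make up $\Aa(\Vv,\Lambda+h)$. Match $\pi(\alpha)$ with $\pi'(\alpha)$ whenever both are off the diagonal. If only one is off the diagonal, it is within $h$ of the diagonal.
\end{proof}

\subsection{The distance to the decomposable modules}

\begin{theorem}
\label{thm:distance}
For every module $\Vv$,
\[
\inf\{\di(\Vv,\Ww)\mid\text{$\Ww$ is decomposable}\}=\tfrac12\df(\Vv).
\]
\end{theorem}

\begin{proof}
Suppose $\phi:\Vv\to\Ww$ and $\psi:\Ww\to\Vv$ form a $\delta$-interleaving with $\Ww$ decomposable. These maps extend to $t=\pm\infty$. They carry $F^s$ into $F^{s+\delta}$ for finite~$s$, and $F^{-\infty}$ into $F^{-\infty}$.

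Fix $t\in\Rr\cup\{+\infty\}$. By Proposition~\ref{prop:zero}, $\Ww$ is $0$-split; let $P'_n\subseteq W_{t+\delta}$ be the corresponding subspaces, and put $P_n=\phi_t^{-1}(P'_n)$. For $s\ll0$, depending on~$n$, every $x\in P_n\cap F^sV_t$ has $\phi x\in F^{-\infty}W_{t+\delta}$. Then $v_t^{t+2\delta}x=\psi\phi x$ lies in $F^{-\infty}V_{t+2\delta}$. Hence $\df(\Vv)\leq2\delta$.

Conversely, suppose $\Vv$ is $\epsilon$-split with $\epsilon>0$. Let $h=\epsilon/n$ for a positive integer~$n$. The restriction of $\Vv$ to $h\Zz$ is $\epsilon$-split, so it has a submodule $\Nn$ as in Theorem~\ref{thm:lattice}. Write $[t]$ for the largest point of $h\Zz$ not exceeding~$t$, and define a module over $\Rr$ by
\[
M_t=V_{[t]}/N_{[t]} .
\]
This module is decomposable. The structure maps of $\Vv$ induce natural maps
\[
V_t\to M_{t+h},\qquad M_t\to V_{t+\epsilon}.
\]
The first exists because $[t+h]>t$, and the second because $N_{[t]}$ maps to zero in $V_{[t]+\epsilon}$. Both composites are structure maps over a distance $\epsilon+h$. So $\Vv$ is $\frac12(\epsilon+h)$-interleaved with the decomposable module $t\mapsto M_{t+(h-\epsilon)/2}$. Let $n\to\infty$.
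\end{proof}

%------------------------------------------------------------------
\section{The Isometry Theorem for Arbitrary Modules}
\label{sec:isometry}

\subsection{Statement}

\begin{theorem}
\label{thm:main}
Let $\Uu,\Vv$ be any persistence modules over~$\Rr$. Then
\[
\db(\dgm(\Uu),\dgm(\Vv))\leq\di(\Uu,\Vv)\leq\db(\dgm(\Uu),\dgm(\Vv))+\df(\Uu)+\df(\Vv).
\]
In particular, the two distances are equal when both defects vanish. This is the case if each module is either Mittag-Leffler or decomposable.
\end{theorem}

The last sentence follows from Proposition~\ref{prop:zero}. By Proposition~\ref{prop:agree}, the theorem contains the isometry theorems for q-tame and for decomposable modules. We prove the two inequalities in turn.

\subsection{Stability}

\begin{proof}[Proof of the first inequality]
Suppose $\Uu,\Vv$ are $\delta$-interleaved with $\delta>0$, and take the family $(\Uu_x)$ of Lemma~\ref{lem:interpolation}. Let $h=\delta/n$ for a positive integer $n$, and put
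\[
\Aa_j=\Aa(\Uu_{jh},\,jh+2h\Zz)\qquad(0\leq j\leq n).
\]
Lemma~\ref{lem:stagger} gives an $h$-matching between $\Aa_j$ and $\Aa_{j+1}$. Composing these gives a $\delta$-matching between $\Aa_0$ and~$\Aa_n$. No approximation error arises at the intermediate steps, since each $\Aa_j$ is used in both of the adjacent matchings.

By \eqref{eq:snap}, $\Aa_0$ is within $h$ of $\dgm(\Uu)$ and $\Aa_n$ is within $h$ of $\dgm(\Vv)$. Therefore
\[
\db(\dgm(\Uu),\dgm(\Vv))\leq\delta+2\delta/n .
\]
Let $n\to\infty$ and take the infimum over~$\delta$.
\end{proof}

\subsection{Converse stability}

\begin{proof}[Proof of the second inequality]
Let $\Uu',\Vv'$ be decomposable. Using Lemma~\ref{lem:sums}, then Proposition~\ref{prop:agree} and the first inequality, we obtain
\begin{align*}
\di(\Uu,\Vv)
&\leq\di(\Uu,\Uu')+\db(\intt(\Uu'),\intt(\Vv'))+\di(\Vv',\Vv)\\
&\leq2\,\di(\Uu,\Uu')+\db(\dgm(\Uu),\dgm(\Vv))+2\,\di(\Vv',\Vv).
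\end{align*}
Take the infimum over $\Uu'$ and $\Vv'$, and apply Theorem~\ref{thm:distance}.
\end{proof}

\subsection{The modules of defect zero}

For a multiset $\Aa$ in $\Hh$, let $\Ii(\Aa)$ be the direct sum of the modules $\Ii^{(p,q)}$ over the points $(p,q)$ of~$\Aa$. Thus $\intt(\Ii(\Aa))=\Aa$.

\begin{corollary}
\label{cor:class}
For a module $\Vv$, the following are equivalent.
\begin{enumerate}
\item $\df(\Vv)=0$.
\item $\di(\Vv,\Ww)=\db(\dgm(\Vv),\intt(\Ww))$ for every decomposable $\Ww$.
\item There is some multiset $\Aa$ in $\Hh$ such that $\di(\Vv,\Ww)=\db(\Aa,\intt(\Ww))$ for every decomposable $\Ww$.
\item $\Vv$ is at interleaving distance zero from a decomposable module.
\end{enumerate}
When these hold, $\di(\Vv,\Ii(\dgm(\Vv)))=0$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate. For $(3)\Rightarrow(4)$ take $\Ww=\Ii(\Aa)$. Theorem~\ref{thm:distance} gives $(4)\Rightarrow(1)$. For the last assertion, take $\Ww=\Ii(\dgm(\Vv))$ in~(2).
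\end{proof}

The implication $(3)\Rightarrow(1)$ shows that no other definition of the diagram could enlarge the class. The implication $(1)\Rightarrow(4)$ is a structure theorem: for instance, every module that vanishes for $t<0$ is at distance zero from a direct sum of intervals.

\begin{corollary}
Two modules $\Uu,\Vv$ of defect zero satisfy $\di(\Uu,\Vv)=0$ if and only if $\mult_\Uu=\mult_\Vv$.
\end{corollary}

\begin{proof}
If $\mult_\Uu=\mult_\Vv$, the modules have a diagram in common, and Theorem~\ref{thm:main} applies. Conversely, suppose $\di(\Uu,\Vv)=0$, so that their diagrams $\Aa,\Bb$ are at distance zero. Given $\alpha\in\Hh$, choose $r>0$ smaller than the distance from $\alpha$ to the diagonal, such that the closed $r$-ball about $\alpha$ contains exactly $\mult_\Bb(\alpha)$ points of~$\Bb$. An $(r/2)$-matching injects the points of $\Aa$ in the $(r/2)$-ball into these points. Thus $\mult_\Aa(\alpha)\leq\mult_\Bb(\alpha)$, and symmetry gives equality.
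\end{proof}

%------------------------------------------------------------------
\section{Examples}
\label{sec:examples}

\subsection{Functions and metric spaces}

Let $X$ be any topological space and $f:X\to\Rr$ any function. Write $\Vv^f$ for the homology, in a fixed degree, of the sublevelsets $f^{-1}(-\infty,t]$. If $|f-g|\leq\delta$ everywhere, inclusions of sublevelsets give a $\delta$-interleaving between $\Vv^f$ and $\Vv^g$. Hence
\[
\db(\dgm(\Vv^f),\dgm(\Vv^g))\leq\di(\Vv^f,\Vv^g)\leq\|f-g\|_\infty .
\]
If $f$ and $g$ are bounded below, the modules are Mittag-Leffler and the first inequality is an equality. Neither continuity nor compactness is needed.

Similarly, let $\Vv^X$ be the homology of the Vietoris--Rips filtration of a metric space~$X$. It is constant for $t<0$, hence Mittag-Leffler. Chazal, de Silva and Oudot \cite[\S4]{CSO} show that for any metric spaces $X,Y$, the modules $\Vv^X,\Vv^Y$ are $\delta$-interleaved whenever $\delta>2\,\mathrm{d_{GH}}(X,Y)$. Therefore
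\[
\db(\dgm(\Vv^X),\dgm(\Vv^Y))=\di(\Vv^X,\Vv^Y)\leq2\,\mathrm{d_{GH}}(X,Y).
\]
The bound on diagrams in~\cite{CSO} assumes that the spaces are totally bounded. That assumption can now be dropped.

\subsection{Modules of positive defect}

\begin{example}
Fix $\epsilon>0$. For $t<0$, let $V_t$ have basis $\{g_n\mid n\in\Zz,\ n\geq-t\}$, with inclusions as structure maps. Let $V_t=\kk$ for $0\leq t<\epsilon$, with every $g_n$ mapping to~$1$, and let $V_t=0$ for $t\geq\epsilon$. Then $V_{-\infty}=0$, but each vector of $V_0$ lies in every $F^sV_0$ with $s$ finite. Proposition~\ref{prop:countable} gives $\df(\Vv)=\epsilon$. This is the analogue of Pr\"ufer's group with elements of infinite height.
\end{example}

\begin{example}
We adapt an example of Webb~\cite{Webb}. For $t<0$, let $V_t$ be the space of all sequences $(x_1,x_2,\dots)$ in $\kk$ with $x_n=0$ for $n<-t$. Let $V_t=0$ for $t\geq0$. The diagram is $\Aa=\{(-n,0)\mid n\geq1\}$. Every map $v_s^t$ with $s<t<0$ has uncountable rank, so $\Vv$ is not interleaved with $\Ii(\Aa)$. Theorem~\ref{thm:main} forces $\df(\Vv)=\infty$. Since $\bigcap_{s\in\Rr}F^sV_t=0$ for all $t$, countability cannot be omitted from Proposition~\ref{prop:countable}.
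\end{example}

\subsection{Sharpness of the upper bound}

\begin{theorem}
\label{thm:sharp}
For all real $r\geq0$ and $a,b>0$ there are modules $\Uu,\Vv$ with
\[
\db(\dgm(\Uu),\dgm(\Vv))=r,\qquad\df(\Uu)=a,\qquad\df(\Vv)=b,\qquad\di(\Uu,\Vv)=r+a+b.
\]
\end{theorem}

We first describe a general construction. Let $Y=Y^1\supseteq Y^2\supseteq\cdots$ be vector spaces, and let $\lambda\geq\dim Y$ be an infinite cardinal. For $n\geq1$, choose a space $X_n$ of dimension $\lambda$ and a surjection $X_n\to Y^n$ whose kernel has dimension~$\lambda$. For real $0\leq c<d$, define $\Mm=\Mm(Y,\lambda;c,d)$ by
\[
M_t=\bigoplus_{n\geq\max(1,-t)}X_n\quad(t<c),\qquad M_t=Y\quad(c\leq t<d),\qquad M_t=0\quad(t\geq d).
\]
The structure maps are given by inclusions and the chosen surjections.

\begin{lemma}
\label{lem:model}
The module $\Mm$ is $(d-c)$-split. It has a diagram consisting of $\lambda$ copies of $(-n,c)$ and $\dim(Y^n/Y^{n+1})$ copies of $(-n,d)$, for each $n\geq1$.
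\end{lemma}

\begin{proof}
For $t<c$, take $P_n$ to be the sum of those $X_j$ with $j\leq n$ that occur in~$M_t$. Then $P_n\cap F^sM_t=0$ for $s\ll0$. For $t\geq c$ we have $M_{t+d-c}=0$, so there is nothing to check.

We have $M_{\pm\infty}=0$. The module changes only at the times $-n$, where the maps are injective, and at $c$ and $d$, where they are surjective. So the measure is concentrated at the points listed. Let $K$ be the kernel of $M_{-1}\to Y$. The local multiplicity at $(-n,c)$ is the dimension of $(K\cap M_{-n})/(K\cap M_{-n-1})$. This space embeds in $X_n$ and contains a copy of $\ker(X_n\to Y^n)$, so its dimension is~$\lambda$. The local multiplicity at $(-n,d)$ is $\dim(Y^n/Y^{n+1})$, because $F^{-n}M_c=Y^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Pi$ be the space of all sequences $(x_1,x_2,\dots)$ in~$\kk$, and let $\Pi^n$ be the subspace where $x_i=0$ for $i<n$. Put
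\[
Z=\bigoplus_{j\geq1}\Pi,\qquad Z^n=\bigoplus_{j\geq1}\Pi^n,\qquad\lambda=\dim Z.
\]
Let $Y$ be the space of all sequences in a vector space of dimension~$\lambda$, filtered in the same way as $\Pi$, and put $\kappa=\dim Y$. Then $\dim(Z^n/Z^{n+1})=\aleph_0$ and $\dim(Y^n/Y^{n+1})=\lambda$. Define
\[
\Uu=\Mm(Y,\kappa;0,a)\oplus\Uu',\qquad\Vv=\Mm(Z,\lambda;r+a,r+a+b)\oplus\Vv',
\]
where $\Uu'$ is the sum of $\aleph_0$ copies of each $\Ii^{[-n,a+b)}$, and $\Vv'$ is the sum of $\kappa$ copies of each $\Ii^{[-n,r)}$, for $n\geq1$.

By Lemma~\ref{lem:model}, $\Uu$ has a diagram consisting of the points $(-n,0)$, $(-n,a)$ and $(-n,a+b)$, with multiplicities $\kappa$, $\lambda$ and $\aleph_0$. Translating this by $(0,r)$ gives a diagram of~$\Vv$. Thus
\[
\db(\dgm(\Uu),\dgm(\Vv))\leq r,\qquad\df(\Uu)\leq a,\qquad\df(\Vv)\leq b.
\]
It is enough to prove $\di(\Uu,\Vv)\geq r+a+b$, since Theorem~\ref{thm:main} then forces equality in all four places.

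Suppose $\phi,\psi$ form a $\delta$-interleaving with $\delta<r+a+b$. We may increase $\delta$ so that $\delta\geq r+a$. Then $\phi_0$ is a map
\[
\phi_0:Y\oplus U'_0\to Z,
\]
and $U'_0$ has countable dimension. Choose an integer $k\geq\delta$. For all $n\geq1$ we have
\begin{equation}
\label{eq:two}
\phi_0(Y^{n+k})\subseteq Z^n,\qquad Z^{n+k}\subseteq\phi_0(Y^n)+\phi_0(U'_0).
\end{equation}
The first inclusion holds because $\phi$ carries $F^s$ into $F^{s+\delta}$. The second follows from the factorisation $v_{-n-\delta}^{\delta}=\phi_0\,u_{-n}^0\,\psi_{-n-\delta}$.

Topologise $Y$ and $Z$ by taking their filtrations as bases of neighbourhoods of zero. Then $Y$ is a countable product of discrete spaces, hence completely metrisable, and $\phi_0|_Y$ is continuous by \eqref{eq:two}. Let $Z_j$ be the sum of the first $j$ copies of $\Pi$ in~$Z$. Each $Z_j$ is closed, and their union is~$Z$. By the Baire category theorem, the preimage in $Y$ of some $Z_j$ has nonempty interior. Being a subspace, it contains some~$Y^n$. Now \eqref{eq:two} gives
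\[
Z^{n+k}\subseteq Z_j+\phi_0(U'_0).
\]
Projecting onto the $(j+1)$st copy of $\Pi$, we find that $\Pi^{n+k}$ has countable dimension. This is false over every field.
\end{proof}

%------------------------------------------------------------------
\end{document}
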